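\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathbb I}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of linear response for skew-product maps]{A short proof of linear response for\\ skew-product maps with contracting fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alves and Bahsoun on the differentiability of the sample measures of skew-product maps with contracting fibres. The parameter is treated as a second base coordinate. One telescoping identity then gives differentiability in the parameter and in the base point together, with a formula for the derivative. The argument needs $C^1$ fibre maps and $C^1$ observables in place of $C^3$ ones, and gives differentiability in norm in the dual of $C^2$. It applies directly to \emph{Bernoulli convolutions} and, after a logarithmic change of coordinate, to the \emph{solenoid with intermittency}, without inducing the skew-product.
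\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The long-term statistics of a chaotic system are described by its physical measure, and a basic problem of ergodic theory is to determine how this measure reacts to a perturbation. A family of maps $T_\alpha$ with physical measures $\mu_\alpha$ is said to have linear response if $\mu_\alpha$ is, in some sense, a differentiable function of $\alpha$. Ruelle \cite{R97} established this for uniformly hyperbolic attractors, and Dolgopyat \cite{D04} for a class of partially hyperbolic systems. It also holds for the intermittent interval maps of \cite{LSV99}, by work of Baladi and Todd \cite{BT16}, Korepanov \cite{K16}, and Bahsoun and Saussol \cite{BS16}. There are counterexamples among piecewise expanding maps \cite{Ba07} and among partially hyperbolic skew-products \cite{Z18}.

Alves and Bahsoun \cite{AB} recently studied skew-products with uniformly contracting fibres. They describe the sample measures as the fixed point of a sectional transfer operator and, over a base with full branches, prove that this fixed point is differentiable in the parameter. Their proof has five stages: contraction in the dual of $C^3$ by Fa\`a di Bruno's formula, continuity of the operator in the parameter, differentiability of the fixed point in the base variable, differentiability of the operator in the parameter, and a perturbation argument for the resolvent. To reach the intermittent solenoid they add an inducing scheme and differentiate an unfolding operator.

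In this paper the five stages are replaced by one computation, given in Subsection~\ref{sub.sample}. We regard the sample measure $\nu_z$ as a function of the pair $z=(\alpha,\omega)$ formed by the parameter and the base point, and expand $\nu_y-\nu_z$ along backward orbits. After $n$ backward steps, the distance between $y$ and $z$ has grown on average by a factor $O(n)$, while the fibres have shrunk by a factor $\lambda^n$. The expansion therefore takes the form $Q(y,z)(y-z)$, where $Q$ is a uniformly convergent series of continuous terms, and this proves that $\nu$ is $C^1$. The base need not be compact. For the solenoid we can thus send the neutral fixed point to infinity and apply the same theorem.

The ingredients have precedents. The framework and the fixed point equation are those of \cite{AB}. Butterley and Melbourne \cite{BM17} used sums over inverse branches to prove $C^1$ dependence of the sample measures on the base point, for a single skew-product with uniformly expanding base. Telescoping is the usual source of response formulas \cite{R97,BT16,K16}, adjoining the parameter to the phase space is a classical device of invariant manifold theory (see \cite{HPS77}), and the factorisation by $y-z$ is that of Hadamard's lemma. No result of \cite{AB} is used in our proofs.

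\subsection{General setup}

Let $\Omega$ be a Riemannian manifold with volume $m$, possibly with boundary and not necessarily compact. Let $X$ be a compact metric space and $J$ an interval. Consider Borel maps of $\Omega\times X$ of the form
\[
T_\alpha(\omega,x)=\big(f_\alpha(\omega),g_{\alpha,\omega}(x)\big),\qquad \alpha\in J,
\]
subject to the following assumptions.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A1} \emph{There is $\lambda<1$ such that $\lip(g_{\alpha,\omega})\le\lambda$ for all $\alpha$ and $m$-almost all $\omega$.}
\item\label{A2} \emph{Up to a null set, $\Omega$ is a countable disjoint union of open sets which $f_\alpha$ maps $C^1$ diffeomorphically onto their images, and $f_\alpha$ preserves a probability measure $\eta_\alpha=\rho_\alpha m$.}
\end{enumerate}
Write $\langle\nu,\phi\rangle$ for the action of a measure or functional $\nu$ on a function $\phi$. The distance $W_1(\nu,\nu')=\sup_{\lip(\phi)\le1}\langle\nu-\nu',\phi\rangle$ metrises the weak topology on the compact space $\mathcal M_1(X)$ of probability measures on $X$. The measurable sections $\bm\nu:\Omega\to\mathcal M_1(X)$, modulo $\eta_\alpha$-null sets, form a complete metric space $\mathbf P$ under the essential supremum of $W_1$. The \emph{sectional transfer operator} of \cite{AB} is
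\begin{equation}\label{eq.K}
(\K_\alpha\bm\nu)_\omega=\sum_{\theta\in f_\alpha^{-1}(\omega)}
\frac{\rho_\alpha(\theta)}{|\det Df_\alpha(\theta)|\,\rho_\alpha(\omega)}\,(g_{\alpha,\theta})_*\nu_\theta .
\end{equation}
The following elementary fact defines the objects to be differentiated. We recall its proof in Section~\ref{se.invariant}.

\begin{maintheorem}\label{th.A}
Under \ref{A1}--\ref{A2}, the operator $\K_\alpha$ is a contraction of $\mathbf P$. Its fixed point $\bm\nu_\alpha$ gives the only $T_\alpha$-invariant probability measure with marginal $\eta_\alpha$, namely
\[
\mu_\alpha=\int_\Omega\delta_\omega\times\nu_{\alpha,\omega}\,d\eta_\alpha(\omega).
\]
\end{maintheorem}

\subsection{Base maps with full branches}

Now let $\Omega$ be any interval and $X\subset\mathbb R^d$ a compact convex set. Passing to its affine hull, we assume that $X$ has nonempty interior. We write $\|\cdot\|$ for the supremum norm over all variables, a dot for $\partial_\alpha$ and a prime for $\partial_\omega$. Fix $x_0\in X$ and put $\|\phi\|_{C^k}=|\phi(x_0)|+\sum_{j=1}^k\|D^j\phi\|$. Let $C_0^k(X)^*$ consist of the functionals in $C^k(X)^*$ that vanish on constants. For compact $\Omega$, let $\mathbf E_k^0$ be the space of continuous maps $\Omega\to C^k_0(X)^*$ with the supremum norm. A family of sections is \emph{differentiable in} such a space if its difference quotients converge there.

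Suppose that $f_\alpha$ has full branches, with inverses $\theta_{\alpha,i}:\Omega\to\Omega$ indexed by a finite or countable set $\I$. For $z=(\alpha,\omega)$ in $Z=J\times\Omega$, put
\begin{equation}\label{eq.data}
\theta_i z=\big(\alpha,\theta_{\alpha,i}(\omega)\big),\quad
p_i(z)=\frac{\rho_\alpha(\theta_{\alpha,i}(\omega))\,|\theta_{\alpha,i}'(\omega)|}{\rho_\alpha(\omega)},\quad
g_i(z,x)=g_{\alpha,\theta_{\alpha,i}(\omega)}(x),
\end{equation}
and $g_{i,z}=g_i(z,\cdot)$. As in \cite{AB}, the weights are taken to be defined at every point, with $p_i\ge0$ and $\sum_ip_i=1$. The equations $\K_\alpha\bm\nu_\alpha=\bm\nu_\alpha$, $\alpha\in J$, become the single equation
\begin{equation}\label{eq.fixed}
\nu_z=\sum_{i\in\I}p_i(z)\,(g_{i,z})_*\nu_{\theta_iz},\qquad z\in Z.
\end{equation}
We give $Z$ the norm $|\alpha|+|\omega|$ and assume the following.
\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*)]
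\item\label{H1} \emph{The maps $\theta_i$, $p_i$ and $g_i$ are $C^1$.}
\item\label{H2} \emph{We have $|\theta_{\alpha,i}'|\le1$ and $\lip(g_{i,z})\le\lambda<1$ for all $i$, $\alpha$ and $z$.}
\item\label{H3} \emph{The sum $M=\sum_{i\in\I}\big[\|Dp_i\|+\|p_i\|\,(1+\|\dot\theta_i\|+\|D_zg_i\|)\big]$ is finite.}
\end{enumerate}
In our main theorem, $\theta_{\alpha,i}:\Omega\to\Omega$, the probability vector $(p_i)$ and $g_i:Z\times X\to X$ may be arbitrary maps satisfying these assumptions. When they come from \eqref{eq.data}, the section $\bm\nu_\alpha=\nu_{(\alpha,\cdot)}$ below is the unique fixed point of $\K_\alpha$ in $\mathbf P$, by Theorem~\ref{th.A}.

\begin{maintheorem}\label{th.B}
Assume \ref{H1}--\ref{H3}. Then
\begin{enumerate}
\item equation \eqref{eq.fixed} has a unique solution $\nu:Z\to\mathcal M_1(X)$, and it is continuous;
\item for $\phi\in C^1(X)$, the function $z\mapsto\langle\nu_z,\phi\rangle$ is $C^1$, with derivative bounded by $C\|D\phi\|$, where $C$ depends only on $\lambda$, $M$ and $\diam(X)$;
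\item the map $\nu:Z\to C^k(X)^*$ is $C^1$ for every $k\ge2$;
\item if $\Omega$ is compact, then $\alpha\mapsto\bm\nu_\alpha$ is differentiable in $\mathbf E^0_k$ at every $\alpha_0\in J$, for every $k\ge2$.
\end{enumerate}
\end{maintheorem}

The derivative is the series \eqref{eq.Q} evaluated at $y=z$. To pass to $\mu_\alpha$ one needs linear response in the base:
\begin{enumerate}[label=\textbf{(R)},ref=(R)]
\item\label{R} \emph{The quotients $(\rho_\alpha-\rho_{\alpha_0})/(\alpha-\alpha_0)$ have a limit $\dot\rho_{\alpha_0}$ in $L^1(m)$ as $\alpha\to\alpha_0$.}
\end{enumerate}

\begin{maincorollary}\label{co.C}
Let $T_\alpha$ have a full-branch base and satisfy \ref{A2}, \ref{H1}--\ref{H3} and \ref{R}. Let $\Phi:\Omega\times X\to\mathbb R$ be bounded, measurable and $C^1$ in $x$, with $D_x\Phi$ bounded. Then $\alpha\mapsto\int\Phi\,d\mu_\alpha$ is differentiable at $\alpha_0$. With $\psi_\alpha(\omega)=\langle\nu_{\alpha,\omega},\Phi(\omega,\cdot)\rangle$, its derivative is
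\begin{equation}\label{eq.response}
\int_\Omega\big(\dot\psi_{\alpha_0}\rho_{\alpha_0}+\psi_{\alpha_0}\dot\rho_{\alpha_0}\big)\,dm .
\end{equation}
\end{maincorollary}

\begin{remark}\label{re.compare}
These statements contain the theorem and the corollary of \cite[\S1.2]{AB}. There $\Omega$ is compact, and the conclusions are: uniqueness of $\bm\nu_\alpha$, its continuity in $\omega$ and $\alpha$, its $C^1$ dependence on $\omega$ in $C^2(X)^*$, its differentiability in $\alpha$ in $\mathbf E_3^0$, and linear response for $C^3$ observables.

Among the hypotheses (B1)--(B4) of \cite{AB}, conditions (B1) and (B3)(b) imply \ref{H2}, condition (B4) gives $\sum_i(\|p_i\|+\|Dp_i\|)<\infty$, and (B3)(c) gives $\sup_i\|\partial_\omega g_i\|<\infty$. They also include the joint continuity of $\theta_i,p_i,g_i$ and of their derivatives in $\omega$ and $x$. What remains of \ref{H1}--\ref{H3} is that the derivatives in $\alpha$ exist, are continuous, and satisfy $\sum_i\|p_i\|(\|\dot\theta_i\|+\|\dot g_i\|)<\infty$. This is left implicit in the statement of \cite{AB} and is used in its proof \cite[\S4.4.2]{AB}. Such a hypothesis cannot be omitted: over the doubling map, the fibre maps $x\mapsto(x+|\alpha|)/2$ of $[0,1]$ give $\nu_{\alpha,\omega}=\delta_{|\alpha|}$.

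The first three conclusions of \cite{AB} follow without this implicit hypothesis. Our proof of item (1) uses only continuity, contraction and $\sum_i\|p_i\|<\infty$, and item (3) can be applied with the parameter frozen. We never use the bounds on the second and third derivatives of the fibre maps required in \cite{AB}.
\end{remark}

\begin{remark}
Items (3) and (4) fail for $k=1$. The example above satisfies \ref{H1}--\ref{H3} on $J=(0,1)$. The function $\phi(x)=\frac h{2\pi}\sin\frac{2\pi(x-\alpha)}h$ has $\|D\phi\|=\phi'(\alpha)=1$, while $\langle\delta_{\alpha+h}-\delta_\alpha,\phi\rangle=0$.
\end{remark}

The paper \cite{AB} also contains abstract criteria, in which the regularity of the relevant operators or sections is assumed. We do not need them, but they are proved in Appendix~\ref{se.appendix} for completeness.

\subsection{Applications}

\subsubsection{Bernoulli convolutions}
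For $\alpha,\beta\in(0,1)$, let $\nu_{\alpha,\beta}$ be the law of $(1-\alpha)\sum_{n\ge0}a_n\alpha^n$, where the $a_n$ are independent and take the values $-1$ and $1$ with probabilities $\beta$ and $1-\beta$. For $\beta=1/2$, differentiability in $\alpha$ was studied by Kloeckner \cite{K22} and, for observables of low regularity, by Fu \cite{F26}. See Cipriano \cite{C16} for smooth dependence of stationary measures of iterated function systems. Differentiability in each parameter in $C^3([-1,1])^*$ is obtained in \cite[\S1.4.1]{AB}.

\begin{maintheorem}
The map $(\alpha,\beta)\mapsto\nu_{\alpha,\beta}$ is $C^1$ from $(0,1)^2$ to $C^k([-1,1])^*$, for every $k\ge2$.
\end{maintheorem}

\begin{proof}
Let $\beta$ play the role of $\omega$. For any $\lambda<1$, take $Z=(0,\lambda)\times(0,1)$, $X=[-1,1]$ and
\[
\theta_\pm=\mathrm{id},\qquad p_-=\beta,\qquad p_+=1-\beta,\qquad g_\pm(z,x)=\alpha x\pm(1-\alpha).
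\]
Then \ref{H1}--\ref{H3} hold, and conditioning on $a_0$ shows that $\nu_{\alpha,\beta}$ solves \eqref{eq.fixed}. Apply Theorem~\ref{th.B}.
\end{proof}

\subsubsection{Solenoid with intermittency}
Let $X$ be the closed unit disk, $0<\lambda<1/2$ and $0<\alpha<1$. Define $T_\alpha$ on $[0,1]\times X$ by
\[
f_\alpha(\omega)=\begin{cases}\omega\,(1+(2\omega)^\alpha),&\omega\le1/2,\\ 2\omega-1,&\omega>1/2,\end{cases}
\qquad
g_{\alpha,\omega}(x)=\tfrac12(\cos2\pi\omega,\sin2\pi\omega)+\lambda x .
\]
The base map has an ergodic invariant probability measure $\eta_\alpha$ equivalent to $m$ \cite{LSV99}, and $T_\alpha$ has a unique physical measure \cite[Theorem~4.28]{A20}. The basin of the latter has positive volume, so it contains a point lying over an $\eta_\alpha$-generic point. Hence the physical measure has marginal $\eta_\alpha$, and it is the measure $\mu_\alpha$ of Theorem~\ref{th.A}.

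\begin{maintheorem}\label{th.E}
If $\Phi:[0,1]\times X\to\mathbb R$ is $C^1$, then $\alpha\mapsto\int\Phi\,d\mu_\alpha$ is $C^1$ on $(0,1)$.
\end{maintheorem}

Differentiability for $C^3$ observables is the theorem of \cite[\S1.4.2]{AB}. In Section~\ref{se.solenoid} we deduce Theorem~\ref{th.E} from Corollary~\ref{co.C}, using published estimates for the one-dimensional density $\rho_\alpha$.

\section{Invariant measures}\label{se.invariant}

\begin{proof}[Proof of Theorem~\ref{th.A}]
We omit $\alpha$ and denote the coefficient in \eqref{eq.K} by $p(\theta)$. Invariance of $\eta$ gives $\sum_{f(\theta)=\omega}p(\theta)=1$ for $\eta$-almost every $\omega$. Changing variables on each branch gives, for bounded measurable $h$,
\[
\int_\Omega\sum_{f(\theta)=\omega}p(\theta)h(\theta)\,d\eta(\omega)=\int_\Omega h\,d\eta .
\]
Applied to the indicator of a null set, this shows that $\K$ is well defined on $\mathbf P$. It is a $\lambda$-contraction, because the weights sum to one and $\lip(\phi\circ g_\theta)\le\lambda\lip(\phi)$. Write $\mu[\bm\nu]=\int\delta_\omega\times\nu_\omega\,d\eta$. The choice $h(\theta)=\langle\nu_\theta,\Phi\circ T(\theta,\cdot)\rangle$, with $\Phi$ bounded and measurable, gives
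\begin{equation}\label{eq.duality}
T_*\mu[\bm\nu]=\mu[\K\bm\nu].
\end{equation}
By the disintegration theorem, $\bm\nu\mapsto\mu[\bm\nu]$ is a bijection from $\mathbf P$ to the probability measures with marginal $\eta$. Thus the invariant ones correspond to the fixed points of $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.B}(1)]
For the same reason, the right-hand side of \eqref{eq.fixed} defines a $\lambda$-contraction on the space of all maps $Z\to\mathcal M_1(X)$ with the supremum metric. It preserves the closed subset of continuous maps. Indeed, if $\nu$ and $\phi$ are continuous, then $p_i(z)\langle\nu_{\theta_iz},\phi\circ g_{i,z}\rangle$ is continuous in $z$ and bounded by $\|p_i\|\|\phi\|$, which is summable in $i$.
\end{proof}

\section{Linear response}

\subsection{Sample measures}\label{sub.sample}
Here we prove the remaining items of Theorem~\ref{th.B}. Backward orbits of length $n$ are indexed by words $w\in\I^n$. For the empty word, let $\theta_w$ and $g_{w,z}$ be identity maps and $p_w=b_w=1$. Define recursively
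\[
\theta_{wi}=\theta_i\circ\theta_w,\qquad p_{wi}=p_w\cdot(p_i\circ\theta_w),\qquad
g_{wi,z}=g_{w,z}\circ g_{i,\theta_wz},\qquad b_{wi}=b_w+\|\dot\theta_i\|.
\]
Then $\sum_{w\in\I^n}p_w=1$, and $\lip(g_{w,z})\le\lambda^n$ for $w\in\I^n$.

\begin{lemma}\label{le.growth}
For all $w$, $n$ and $z$,
\[
\|D\theta_w\|\le b_w,\qquad \sum_{w\in\I^n}p_w(z)\,b_w\le1+nM,\qquad \sum_{w\in\I^n}\|p_w\|\,b_w\le M^n .
\]
\end{lemma}

\begin{proof}
The matrix $D\theta_i$ has the form $\left(\begin{smallmatrix}1&0\\ a&c\end{smallmatrix}\right)$ with $|a|\le\|\dot\theta_i\|$ and $|c|\le1$. By induction, $D\theta_w$ has the same form with $|a|\le b_w-1$ and $|c|\le1$. This gives the first bound. The other two follow by induction from
\[
\sum_ip_{wi}(z)\,b_{wi}\le p_w(z)(b_w+M),\qquad \sum_i\|p_{wi}\|\,b_{wi}\le M\|p_w\|\,b_w.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr.Q}
There are pairs of functionals $Q(y,z)=(Q_1(y,z),Q_2(y,z))$ on $C^1(X)$ such that, for all $\phi\in C^1(X)$ and $y,z\in Z$,
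\begin{equation}\label{eq.hadamard}
\langle\nu_y-\nu_z,\phi\rangle=\langle Q(y,z),\phi\rangle\cdot(y-z),\qquad |\langle Q(y,z),\phi\rangle|\le C\|D\phi\|,
\end{equation}
and $\langle Q(y,z),\phi\rangle$ is continuous in $(y,z)$. Here $C$ depends only on $\lambda$, $M$ and $\diam(X)$.
\end{proposition}

\begin{proof}
Consider the signed measure of total mass zero
\[
\Delta_{y,z}=\sum_i\big[p_i(y)\,(g_{i,y})_*-p_i(z)\,(g_{i,z})_*\big]\nu_{\theta_iy}.
\]
Subtracting \eqref{eq.fixed} at $z$ from \eqref{eq.fixed} at $y$ gives
\[
\nu_y-\nu_z=\Delta_{y,z}+\sum_ip_i(z)\,(g_{i,z})_*(\nu_{\theta_iy}-\nu_{\theta_iz}).
\]
Iterate this identity. After $n$ steps the remainder is $\sum_{w\in\I^n}p_w(z)(g_{w,z})_*(\nu_{\theta_wy}-\nu_{\theta_wz})$, whose value on $\phi$ is at most $\lambda^n\diam(X)\|D\phi\|$ in modulus. Hence
\begin{equation}\label{eq.telescope}
\langle\nu_y-\nu_z,\phi\rangle=\sum_{n\ge0}\sum_{w\in\I^n}p_w(z)\,\langle\Delta_{\theta_wy,\theta_wz},\phi_{w,z}\rangle,
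\qquad \phi_{w,z}=\phi\circ g_{w,z}-\phi(g_{w,z}(x_0)).
\end{equation}
We were free to subtract the constant because $\Delta$ has mass zero. The gain is that $\phi_{w,z}$ is exponentially small together with its derivative:
\[
\|\phi_{w,z}\|\le\lambda^n\diam(X)\|D\phi\|,\qquad \|D\phi_{w,z}\|\le\lambda^n\|D\phi\| .
\]

For $\zeta\in Z$ and $x\in X$, set $F_{w,i,z}(\zeta,x)=p_i(\theta_w\zeta)\,\phi_{w,z}\big(g_i(\theta_w\zeta,x)\big)$, so that
\[
\langle\Delta_{\theta_wy,\theta_wz},\phi_{w,z}\rangle=\sum_i\int_X\big[F_{w,i,z}(y,x)-F_{w,i,z}(z,x)\big]\,d\nu_{\theta_{wi}y}(x).
\]
The fundamental theorem of calculus on the segment from $z$ to $y$ turns \eqref{eq.telescope} into the identity in \eqref{eq.hadamard}, with
\begin{equation}\label{eq.Q}
\langle Q(y,z),\phi\rangle=\sum_{n\ge0}\ \sum_{w\in\I^n,\,i\in\I}p_w(z)\int_X\int_0^1D_\zeta F_{w,i,z}\big(z+t(y-z),x\big)\,dt\,d\nu_{\theta_{wi}y}(x).
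\end{equation}

It remains to check that this series, which is linear in $\phi$, converges to a continuous function with the stated bound. Each term is continuous in $(y,z)$, since $D_\zeta F_{w,i,z}(\zeta,x)$ is continuous in $(z,\zeta,x)$, the fibre $X$ is compact and $\nu$ is weakly continuous. By the chain rule and the first bound of Lemma~\ref{le.growth},
\[
|D_\zeta F_{w,i,z}|\le\lambda^n\,b_w\,c_i\,\|D\phi\|,\qquad c_i=\diam(X)\|Dp_i\|+\|p_i\|\,\|D_zg_i\|,
\]
and $c=\sum_ic_i\le(1+\diam(X))M$. By the third bound of the lemma, for each $n$ the inner sum in \eqref{eq.Q} converges uniformly, so it is continuous. By the second bound, the moduli of its terms add up to at most $c\,(1+nM)\lambda^n\|D\phi\|$. This is summable in $n$, which completes the proof.
\end{proof}

To pass from weak statements to statements in norm, we use a standard observation.

\begin{lemma}\label{le.compact}
Let $E\subset F$ be a compact embedding of Banach spaces. A bounded sequence in $F^*$ that converges pointwise on $F$ converges in the norm of $E^*$.
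\end{lemma}

\begin{proof}
The sequence is equicontinuous on $F$. It therefore converges uniformly on every relatively compact subset of $F$, such as the unit ball of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.B}(2)--(4)]
By Proposition~\ref{pr.Q}, the function $z\mapsto\langle\nu_z,\phi\rangle$ has the continuous derivative $\langle Q(z,z),\phi\rangle$, which proves (2). For $k\ge2$, the embedding $C^k(X)\subset C^1(X)$ is compact by the Arzel\`a--Ascoli theorem. So $Q_1,Q_2:Z\times Z\to C^k_0(X)^*$ are continuous in norm, by Lemma~\ref{le.compact}, and \eqref{eq.hadamard} gives (3). Finally,
\[
\frac{\nu_{\alpha,\omega}-\nu_{\alpha_0,\omega}}{\alpha-\alpha_0}=Q_1\big((\alpha,\omega),(\alpha_0,\omega)\big),
\]
and $Q_1$ is uniformly continuous on compact sets. If $\Omega$ is compact, these quotients thus converge uniformly in $\omega$ as $\alpha\to\alpha_0$. This is (4).
\end{proof}

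\subsection{Skew-product measure}

\begin{lemma}\label{le.product}
Assume \ref{R}. Let $\psi_\alpha$ be uniformly bounded measurable functions on $\Omega$ that converge pointwise to $\psi_{\alpha_0}$ as $\alpha\to\alpha_0$, and suppose that $\alpha\mapsto\psi_\alpha$ is differentiable in $L^1(\eta_{\alpha_0})$ at $\alpha_0$. Then $\alpha\mapsto\int\psi_\alpha\,d\eta_\alpha$ has the derivative \eqref{eq.response} at $\alpha_0$.
\end{lemma}

\begin{proof}
The difference quotient equals
\[
\int\frac{\psi_\alpha-\psi_{\alpha_0}}{\alpha-\alpha_0}\,d\eta_{\alpha_0}
+\int\psi_\alpha\,\dot\rho_{\alpha_0}\,dm
+\int\psi_\alpha\Big(\frac{\rho_\alpha-\rho_{\alpha_0}}{\alpha-\alpha_0}-\dot\rho_{\alpha_0}\Big)dm .
\]
The first term converges by hypothesis and the second by dominated convergence. The third tends to zero by \ref{R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.C}]
Apply Theorem~\ref{th.B}(2) to $\phi=\Phi(\omega,\cdot)$, for each fixed $\omega$. It shows that $\psi_\alpha(\omega)$ is $C^1$ in $\alpha$, with $|\dot\psi_\alpha|\le C\|D_x\Phi\|$. By dominated convergence, $\alpha\mapsto\psi_\alpha$ is differentiable in $L^1(\eta_{\alpha_0})$. Since $|\psi_\alpha|\le\|\Phi\|$, Lemma~\ref{le.product} applies.
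\end{proof}

\section{Application: solenoid with intermittency}\label{se.solenoid}

In this section we prove Theorem~\ref{th.E}. Fix a compact interval $J\subset(0,1)$. All constants below are uniform in $\alpha\in J$. The weight of the right-hand branch is of order $\omega^\alpha$ near $0$, so \ref{H3} fails in the coordinate $\omega$. We show that it holds in the coordinate $t=\log\omega$.

\subsection{The base density}
We quote two results about the interval map $f_\alpha$. They hold for $\omega\in(0,1]$ with a suitable constant $K$. By \cite[Theorem~1.2]{K16}, the derivative $\dot\rho_\alpha(\omega)$ exists, both $\rho_\alpha(\omega)$ and $\dot\rho_\alpha(\omega)$ are jointly continuous, and
\begin{equation}\label{eq.kor}
\rho_\alpha(\omega)\le K\omega^{-\alpha},\qquad|\dot\rho_\alpha(\omega)|\le K\omega^{-\alpha}(1-\log\omega).
\end{equation}
By the invariant cone estimates of \cite[\S2.2]{BT16}, the positive function $\rho_\alpha$ is $C^2$ on $(0,1]$ and
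\begin{equation}\label{eq.cone}
\omega\,|\rho_\alpha'(\omega)|\le K\rho_\alpha(\omega),\qquad\omega^2|\rho_\alpha''(\omega)|\le K\rho_\alpha(\omega).
\end{equation}
Dominated convergence and \eqref{eq.kor} give \ref{R}. The bound on $\rho''_\alpha$ makes $\rho_\alpha'(\omega)$ a locally uniform limit of the jointly continuous functions $(\rho_\alpha(\omega)-\rho_\alpha(\omega-h))/h$ as $h\downarrow0$. Hence $\rho$ is $C^1$ on $J\times(0,1]$.

We also need the familiar lower bound, with a uniform constant $c>0$:
\begin{equation}\label{eq.lower}
\rho_\alpha(\omega)\ge c\,\omega^{-\alpha}.
\end{equation}
The preimages of $\omega$ are $(1+\omega)/2$ and a point $\sigma\in[\omega/2,\omega]$ with $\omega-\sigma=\sigma(2\sigma)^\alpha\le2\omega^{1+\alpha}$. Let $c_0>0$ be the minimum of $\rho$ on $J\times[1/2,1]$. By \eqref{eq.cone}, we have $\rho_\alpha\le2^K\rho_\alpha(\omega)$ on $[\omega/2,\omega]$. Invariance of $\eta_\alpha$, applied to $[0,\omega]$, now gives
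\[
\tfrac12c_0\,\omega\le\eta_\alpha\big([\tfrac12,\tfrac{1+\omega}2]\big)=\eta_\alpha([\sigma,\omega])\le2^{K+1}\omega^{1+\alpha}\rho_\alpha(\omega),
\]
which is \eqref{eq.lower}.

\subsection{The logarithmic coordinate}
Discard the fibre over $0$ and use $t=\log\omega\in(-\infty,0]$ as the base coordinate. This changes neither the values of the weights nor condition \ref{R}. We verify \ref{H1}--\ref{H3}. All the data are $C^1$ by the previous subsection. As there are only two branches, for \ref{H3} it suffices to bound their derivatives.

\medskip\noindent\emph{Inverse branches.}
The right-hand branch $t\mapsto\log((1+e^t)/2)$ does not depend on $\alpha$ and has slope in $(0,1/2]$. The left-hand branch is $t\mapsto\log\sigma$. With $s=(2\sigma)^\alpha\in(0,1]$, we have $t=\log\sigma+\log(1+s)$, and implicit differentiation gives
\[
\partial_t\log\sigma=\frac{1+s}{1+(1+\alpha)s}\in(0,1],\qquad
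\partial_\alpha\log\sigma=\frac{-s\log s}{\alpha\,(1+(1+\alpha)s)}\in[0,1/\alpha].
\]

\medskip\noindent\emph{Fibre maps.}
We have $g_i(z,x)=\frac12(\cos2\pi e^u,\sin2\pi e^u)+\lambda x$, where $u=u(z)\le0$ is one of the two branches just considered. Thus $\lip(g_{i,z})=\lambda$ and $|D_zg_i|\le\pi|Du|$, which is bounded.

\medskip\noindent\emph{Weights.}
The weight of the right-hand branch is
\[
p=\frac{\rho_\alpha((1+\omega)/2)}{2\rho_\alpha(\omega)}.
\]
The other weight equals $1-p$ almost everywhere, hence everywhere by continuity. Since $\partial_t=\omega\,\partial_\omega$, the first bound in \eqref{eq.cone} gives $|\partial_tp|\le2Kp\le2K$. By \eqref{eq.kor} and \eqref{eq.lower}, we have $p\le C\omega^\alpha$ and $|\dot\rho_\alpha(\omega)|/\rho_\alpha(\omega)\le C(1-\log\omega)$. Therefore $|\dot p|\le2C^2\omega^\alpha(1-\log\omega)$, which is bounded.

\medskip
Corollary~\ref{co.C} now applies at every $\alpha_0\in J$. Written in the coordinate $\omega$, the integrand of \eqref{eq.response} is continuous in $\alpha_0$, and it is bounded by a multiple of the integrable function $\omega^{-\max J}(1-\log\omega)$. The derivative is therefore continuous, and Theorem~\ref{th.E} is proved.\qed

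\appendix
\section{Abstract criteria}\label{se.appendix}

We record the conditional results of \cite[\S1.1 and \S1.3]{AB}. The proofs are condensed forms of the arguments given there, and nothing above depends on them.

Here $\Omega$ and $X$ are compact Riemannian manifolds, $k\ge1$, and all derivatives are taken at $\alpha_0$. Let $\mathbf E_{\mathrm L}^0$ be defined like $\mathbf E_k^0$, with $\lip(X)$ in place of $C^k(X)$, and let $\mathbf L_k^0=L^1(\eta_{\alpha_0};C_0^k(X)^*)$. As in \cite{AB}, sections and operators are understood to be defined at every base point whenever supremum norms are used.

\begin{proposition}
Assume \ref{A1}--\ref{A2}.
\begin{enumerate}
\item Suppose that every $\K_\alpha$ acts on $\mathbf E_k^0$ with norm at most $\lambda<1$ and preserves $\mathbf E^0_{\mathrm L}$. Suppose also that, in $\mathbf E_k^0$, the map $\alpha\mapsto\K_\alpha\bm\xi$ is continuous at $\alpha_0$ for each $\bm\xi\in\mathbf E^0_{\mathrm L}$, and $\alpha\mapsto\K_\alpha\bm\nu_{\alpha_0}$ is differentiable. Then $\alpha\mapsto\bm\nu_\alpha$ is differentiable in $\mathbf E_k^0$.
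\item Suppose that $\bm\nu_\alpha-\bm\nu_{\alpha_0}\to0$ in $\mathbf E_k^0$ and that $\alpha\mapsto\bm\nu_\alpha$ is differentiable in $\mathbf L_k^0$, as happens in \textup{(1)}. If \ref{R} holds, then $\alpha\mapsto\int\Phi\,d\mu_\alpha$ is differentiable for every $\Phi\in C^k(\Omega\times X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By assumption, $\bm\xi_\alpha=(\K_\alpha\bm\nu_{\alpha_0}-\bm\nu_{\alpha_0})/(\alpha-\alpha_0)$ has a limit $\bm\xi$ in $\mathbf E_k^0$. Since $\K_\alpha^n\bm\nu_{\alpha_0}\to\bm\nu_\alpha$ as $n\to\infty$, telescoping gives
\[
\frac{\bm\nu_\alpha-\bm\nu_{\alpha_0}}{\alpha-\alpha_0}=\sum_{n\ge0}\K_\alpha^n\bm\xi_\alpha .
\]
For fixed $\alpha$, the values of $\bm\xi_\alpha$ are measures of uniformly bounded variation. As $C^k(X)$ is dense in $C^0(X)$, they depend weakly continuously on $\omega$. So $\bm\xi_\alpha\in\mathbf E^0_{\mathrm L}$, by Lemma~\ref{le.compact} for $\lip(X)\subset C^0(X)$. The closure of $\mathbf E^0_{\mathrm L}$ in $\mathbf E_k^0$ is invariant under every $\K_\alpha$, and on it $\K_\alpha\to\K_{\alpha_0}$ strongly, by the uniform bound on the norms. Hence $\K_\alpha^n\bm\xi_\alpha\to\K_{\alpha_0}^n\bm\xi$ for each $n$. These terms are uniformly $O(\lambda^n)$, so their sum converges too.

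(2) The functions $\psi_\alpha(\omega)=\langle\nu_{\alpha,\omega},\Phi(\omega,\cdot)\rangle$ satisfy the hypotheses of Lemma~\ref{le.product}.
\end{proof}

Finally, let $X$ be compact and convex, and let $\bar T_\alpha$ be the first return map of $T_\alpha$ over a compact interval $\bar\Omega\subset\Omega$, with return time $\tau_\alpha$. Bars denote the objects attached to $\bar T_\alpha$. Suppose that $\bar T_\alpha$ has a full-branch base and satisfies \ref{A2} and \ref{H1}--\ref{H3}, that $E_\alpha=\int\tau_\alpha\,d\bar\eta_\alpha$ is finite, and that $f_\alpha$ satisfies \ref{A2} with
\[
\eta_\alpha=\frac1{E_\alpha}\sum_{n\ge0}(f_\alpha^n)_*\big(\bar\eta_\alpha|\{\tau_\alpha>n\}\big).
\]
The unfolding operator is $\mathcal U_\alpha\bm\xi=\sum_{n\ge0}\K_\alpha^n(\mathbf 1_{\{\tau_\alpha>n\}}\bm\xi)$, where sections over $\bar\Omega$ are extended by zero.

\begin{proposition}
The section $\bm\nu_\alpha=\mathcal U_\alpha\bar{\bm\nu}_\alpha$ is a fixed point of $\K_\alpha$ in $\mathbf P$. Suppose that the operators $\mathcal U_\alpha:\bar{\mathbf E}_3^0\to\mathbf L_3^0$ are uniformly bounded and strongly continuous at $\alpha_0$, and that $\alpha\mapsto\mathcal U_\alpha\bar{\bm\nu}_{\alpha_0}$ is differentiable in $\mathbf L_3^0$. Then so is $\alpha\mapsto\bm\nu_\alpha$.
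\end{proposition}

\begin{proof}
The usual tower measure $E_\alpha^{-1}\sum_n(T_\alpha^n)_*(\bar\mu_\alpha|\{\tau_\alpha>n\})$ is $T_\alpha$-invariant and has marginal $\eta_\alpha$. Since $\tau_\alpha$ is a first return time, $\bar\eta_\alpha=E_\alpha\,\eta_\alpha|\bar\Omega$. Identity \eqref{eq.duality} uses no contraction and also holds for sections of finite measures, so the tower measure is $\mu[\mathcal U_\alpha\bar{\bm\nu}_\alpha]$. This proves the first claim. The second follows from Theorem~\ref{th.B}(4) and
\[
\frac{\bm\nu_\alpha-\bm\nu_{\alpha_0}}{\alpha-\alpha_0}
=\mathcal U_\alpha\,\frac{\bar{\bm\nu}_\alpha-\bar{\bm\nu}_{\alpha_0}}{\alpha-\alpha_0}
+\frac{\mathcal U_\alpha\bar{\bm\nu}_{\alpha_0}-\mathcal U_{\alpha_0}\bar{\bm\nu}_{\alpha_0}}{\alpha-\alpha_0}.\qedhere
\]
\end{proof}

\end{document}
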